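\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\CoMack}{CoMack}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inf}{Inf}
\def\FF{{\mathbb F}}
\def\ZZ{{\mathbb Z}}
\def\calC{{\mathcal C}}
\def\calE{{\mathcal E}}
\def\calK{{\mathcal K}}
\def\calP{{\mathcal P}}
\def\calQ{{\mathcal Q}}

\begin{document}

\title[Growth of resolutions of cohomological Mackey functors]
{On the growth of projective resolutions of cohomological Mackey functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouc, Stancu and Webb found the finite groups whose injective cohomological Mackey functors have finite projective dimension over a field of characteristic $p$. For every finite group we determine the order of growth of the minimal projective resolutions of these functors. The resolutions are finite, or bounded, or grow linearly, or grow exponentially at an explicit rate depending only on $p$ and the sectional $p$-rank. We also show that no cohomological Mackey functor has intermediate growth, we list the exponential rates which occur, and we find the largest order of growth of a resolution, both over a field and over the $p$-adic integers.
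\end{abstract}

\maketitle

\section{Introduction}

Bouc, Stancu and Webb \cite[Theorem 1.1]{BSW} proved that over a field of characteristic $p$ the injective cohomological Mackey functors for a finite group all have finite projective dimension if and only if its Sylow $p$-subgroups are cyclic or dihedral. For any other group, some injective functor has an infinite minimal resolution. Our main result gives the size of such a resolution up to a constant factor, for all groups and all primes.

Let $b_n(M)$ be the number of indecomposable summands in degree $n$ of the minimal projective resolution of $M$. We write $a_n\preceq c_n$, or $a_n=O(c_n)$, if there is a constant $C$ with $|a_n|\le Cc_n$ for all large $n$, and $a_n\asymp c_n$ if $a_n\preceq c_n\preceq a_n$. The \textit{sectional rank} of a $p$-group is the largest rank of an elementary abelian subquotient. For $j\ge1$ put
$$
\lambda_j=\sqrt{2^{j-1}-1}\quad\hbox{if $p=2$},\qquad
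\lambda_j=\frac{1+\sqrt{4p^{j-1}-3}}{2}\quad\hbox{if $p$ is odd}.
$$

\begin{theorem}
\label{main}
Let $k$ be a field of characteristic $p>0$ and let $G$ be a finite group with a Sylow $p$-subgroup $P$ of sectional rank $s$. Let $M$ be either the fixed quotient functor $FQ_k$ or the direct sum of the indecomposable injective cohomological Mackey functors for $G$ over $k$.
\begin{enumerate}
\item[(I)] If $P$ is cyclic or dihedral then $b_n(M)=0$ for large $n$.
\item[(II)] If $p=2$ and $P$ has a cyclic subgroup of index $2$, but is neither cyclic nor dihedral, then $b_n(M)\asymp 1$.
\item[(III)] If $p=2$, $s=2$ and $P$ has no cyclic subgroup of index $2$, then $b_n(M)\asymp n$.
\item[(IV)] In the remaining cases we have $\lambda_s>1$ and $b_n(M)\asymp\lambda_s^n$.
\end{enumerate}
\end{theorem}

We count $C_2\times C_2$ as dihedral, and say that $P$ has \textit{type} I, II, III or IV according to the case it falls into. Type IV means that $s\ge2$ if $p$ is odd and $s\ge3$ if $p=2$. Case (I), and the fact that the resolution is infinite in the other cases, together make up the theorem of \cite{BSW}.

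The minimal groups which are not cyclic or dihedral turn out to behave quite differently from one another. The resolution is bounded for $Q_8$ and $C_4\times C_2$, grows like $3^{n/2}$ for $C_2\times C_2\times C_2$, and grows like $2^n$ for $C_3\times C_3$. Linear growth first appears at order 16, for instance for $C_4\times C_4$. By duality, the theorem also describes the injective resolutions of projective functors. It applies to the injective functors one at a time:

\begin{corollary}
\label{vertex}
If $V$ is an indecomposable summand of a permutation $kG$-module, the growth of $b_n(FQ_V)$ is given by Theorem~\ref{main} with $P$ replaced by a vertex of $V$. For the sum of the indecomposable injective functors in a block, it is given by Theorem~\ref{main} with $P$ replaced by a defect group.
\end{corollary}

Blocks of cohomological Mackey functors were studied by Linckelmann \cite{Lin}, and we claim no novelty for the finiteness criterion contained in this corollary.

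The lower bound in case (IV) comes from an exact formula. We write $\Phi(G)$ for the Frattini subgroup of $G$.

\begin{theorem}
\label{series}
Let $G$ be a $p$-group with $|G:\Phi(G)|=p^m>1$. The multiplicity of $FP_k$ in degree $n$ of the minimal projective resolution of $FQ_k$ is the coefficient of $t^n$ in $t^2\prod_{i=1}^{m-1}w_{p^i}(t)$, where
$$
w_q(t)=\frac{t(q-1-t^2)}{1-(q-1)t^2}\ \hbox{ if $p=2$},\qquad
w_q(t)=\frac{t(q-1+t-t^2)}{1-t-(q-1)t^2}\ \hbox{ if $p$ is odd}.
$$
\end{theorem}

The closest earlier work on growth is that of Bouc \cite{Bou}, who showed that all finitely generated cohomological Mackey functors have polynomial growth if and only if $P$ is not of type IV. For an elementary abelian group of rank $j$, the Poincar\'e series of the self-extensions of one simple functor was found by Bouc for $p\le3$ and by Bouc and Stancu \cite{BS} for odd $p$ in general. When $\lambda_j>1$ its radius of convergence is $1/\lambda_j$, so these numbers are already implicit in their work. The next result shows that no other exponential rate occurs, for any functor and any group.

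\begin{theorem}
\label{dichotomy}
Let $k$, $G$ and $s$ be as in Theorem~\ref{main}, and let $M\in\CoMack_k(G)$ be finitely generated. Either $b_n(M)$ is bounded by a polynomial in $n$, or $b_n(M)\asymp\lambda_j^n$ for some $j\le s$ with $\lambda_j>1$. Every such $j$ occurs.
\end{theorem}

In particular, in type IV no functor grows faster than $FQ_k$. We do not determine the degree of growth of each individual functor in the polynomial alternative, but we do find the largest growth for each group, and we can do the same over the $p$-adic integers $\ZZ_p$.

\begin{theorem}
\label{maximal}
Let $k$, $G$, $P$ and $s$ be as in Theorem~\ref{main}, and in the case of $k$ assume $|P|>2$. Every finitely generated cohomological Mackey functor $M$ satisfies $b_n(M)\preceq f_n$, and some such functor satisfies $b_n(M)\asymp f_n$, where $f_n$ is as follows:
$$
\begin{array}{c|cccc}
\hbox{\rm type of $P$}&{\rm I}&{\rm II}&{\rm III}&{\rm IV}\\ \hline
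\hbox{\rm over $\ZZ_p$}&0&1&n&\lambda_s^n\\
\hbox{\rm over $k$}&1&n&n^2&\lambda_s^n
\end{array}
$$
Over $\ZZ_p$ the bound is attained by $FQ_{\ZZ_p}$.
\end{theorem}

The first column is known. By \cite[Theorem 1.6]{BSW}, $\CoMack_k(G)$ has finite global dimension just when $|P|\le2$, and the entry for $\ZZ_p$ is a consequence of work of Arnold, in the form given in \cite[Theorem 1.7]{BSW}.

Our notation is that of \cite{BSW}, and we refer to \cite{TW} for the basic theory. Functors and modules are always finitely generated. Besides the results of \cite{BSW} just mentioned, we quote a theorem of Carlson on filtrations and, in the last section, Bouc's computation of an extension algebra. Both are stated where they are needed.

Section~\ref{reductions} reduces questions of growth to small subquotients. In Section~\ref{recurrence-section} we obtain a recurrence for elementary abelian groups, which gives the alternative in Theorem~\ref{dichotomy}. Theorem~\ref{main} is proved in Sections~\ref{part1} and \ref{part2}, the first of which also contains the proof of Theorem~\ref{series}. Theorem~\ref{maximal} is proved in Section~\ref{integral}.

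\section{Reductions to subquotients}
\label{reductions}

By Yoshida's theorem we may regard a cohomological Mackey functor as a contravariant $k$-linear functor on permutation modules, with $M(H)=M(k[G/H])$. For a normal subgroup $N$ of $G$, Bouc \cite[Sect. 3]{Bou} defines an exact functor $\rho=\rho_{G/N}:\CoMack_k(G)\to\CoMack_k(G/N)$, with exact left adjoint $\imath=\imath_{G/N}$ and exact right adjoint $\jmath=\jmath_{G/N}$, by
$$
(\rho M)(V)=M(\Inf V),\qquad(\imath M)(V)=M(V_N),\qquad(\jmath M)(V)=M(V^N).
$$
Thus $\rho$ retains just the values at subgroups containing $N$, and $\rho\imath$ and $\rho\jmath$ are the identity. Both $\imath M$ and $\jmath M$ take the value $M(KN/N)$ at $K$. Their structure maps are those of $M$, except that the transfer $t_K^L$ of $\imath M$ and the restriction $r_K^L$ of $\jmath M$ are multiplied by $|L\cap N:K\cap N|$. The functors $\rho$ and $\imath$ preserve projectives, and $\imath FP_V=FP_{\Inf V}$.

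For a subquotient $H/N$ we put $M_{H/N}=\rho_{H/N}(M\downarrow_H^G)$. The functor $FQ_k$ has all values $k$, with transfers the identity and restrictions multiplication by the index. Hence $(FQ_k)_{H/N}=FQ_k$ and $\jmath FQ_k=FQ_k$.

\begin{lemma}
\label{basic}
Let $M\in\CoMack_k(G)$ and let $H/N$ be a subquotient of $G$.
\begin{enumerate}
\item $b_{n+1}(M)\preceq b_n(M)$.
\item $b_n(M_{H/N})\preceq b_n(M)$, and $b_n(M\downarrow_P^G)\asymp b_n(M)$ if $P$ is a Sylow $p$-subgroup.
\item $b_n((\imath X)\uparrow_H^G)\asymp b_n(X)$ for $X\in\CoMack_k(H/N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $b_{n+1}(M)$ is at most the dimension of the term of degree $n$ in the minimal resolution, which gives (1). An exact functor which preserves projectives increases $b_n$ by at most a constant factor. This gives (2) and (3), since $M$ is a summand of $M\downarrow_P^G\uparrow_P^G$ and $X$ is a summand of $((\imath X)\uparrow_H^G)_{H/N}$.
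\end{proof}

The indecomposable injective functors are the $FQ_V$ with $V$ as in Corollary~\ref{vertex}. If $V$ has vertex $Q$ then $FQ_V$ is a summand of $FQ_k\uparrow_Q^G$, and $FQ_k$ is a summand of $FQ_V\downarrow_Q^G$. So $FQ_V$ has the same growth as the functor $FQ_k$ for $Q$. It therefore suffices to prove Theorem~\ref{main} for $M=FQ_k$ and $G$ a $p$-group. Corollary~\ref{vertex} follows too, because the vertices of the modules $V$ in a block lie in a defect group, and a defect group is one of them.

From now until Section~\ref{integral}, $G$ is a $p$-group. There is one simple functor $S_K$ for each conjugacy class of subgroups $K$. It takes the value $k$ at the conjugates of $K$ and vanishes elsewhere, so it has multiplicity $\dim X(K)$ in a functor $X$. When $M$ is fixed we write
$$
h^n(X)=\Ext^n(M,X),\qquad e_n(X)=\dim h^n(X),
$$
so that $b_n(M)=\sum_Ke_n(S_K)$, summed over conjugacy classes. We also write
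$$
x_n(M)=\dim\Ext^n(M,S_G)
$$
for the multiplicity of $FP_k$ in degree $n$ of the minimal resolution.

\begin{lemma}
\label{frattini}
Let $K$ and $N$ be normal in $G$, with $N\le\Phi(K)$. Then $\Ext^*(M,S_K)\cong\Ext^*(M_{G/N},S_{K/N})$. The same holds when $M$ is a bounded complex of functors.
\end{lemma}

\begin{proof}
A subgroup $L$ satisfies $LN=K$ only if $L=K$. Thus $S_K=\jmath S_{K/N}$, and we apply the adjunction between the exact functors $\rho$ and $\jmath$.
\end{proof}

By a \textit{scale} $f$ we mean one of the sequences $0$, $n^d$ (with $d\ge0$ an integer) or $\lambda^n$ (with $\lambda>1$). We let $f^+$ be $1$, $n^{d+1}$ or $\lambda^n$, respectively. A non-negative sequence with $a_{n+2}\le a_n+O(f_n)$ satisfies $a_n\preceq f_n^+$.

With $M$ fixed, call $X$ \textit{$f$-small} if $e_n(X)\preceq f_n$. Summands of $f$-small functors are $f$-small. If all terms but one of a finite exact sequence are $f$-small then so is the remaining term, because $f_{n+1}\asymp f_n$.

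\begin{lemma}
\label{step}
Let $K$ be a normal subgroup of $G$ contained in a maximal subgroup $L$. Suppose that $I=S_K\downarrow_L^G\uparrow_L^G$ is $f$-small, and that $S_J$ is $f$-small whenever $J\cap L=K\ne J$. Then $S_K$ is $f^+$-small.
\end{lemma}

\begin{proof}
We have $I(V)=S_K(V\otimes k[G/L])$, so a generator of $G/L$ acting on the second factor gives an automorphism $\sigma$ of $I$. By the Mackey formula $I(K)$ is the regular module for $\langle\sigma\rangle$, and $I(J)=0$ unless $J\cap L=K$. Consider the exact sequence
$$
0\to D\to I\xrightarrow{\sigma-1}I\to U\to0.
$$
Each of $D$ and $U$ has $S_K$ as a composition factor exactly once, and its other composition factors are $f$-small. So $e_n(D)$ and $e_n(U)$ both equal $e_n(S_K)+O(f_n)$. The sequence gives $e_{n+2}(D)=e_n(U)+O(f_n)$, and hence $e_{n+2}(S_K)=e_n(S_K)+O(f_n)$.
\end{proof}

The next result is an analogue of the theorem of Alperin and Evens on complexity \cite{AE}. A related reduction to subquotients, for the spectrum of the homotopy category of permutation modules, is due to Balmer and Gallauer \cite{BG}. We use Carlson's theorem \cite{Car}: for any finite group, the trivial module $k$ is a summand of a finitely generated module having a finite filtration whose factors are induced from elementary abelian $p$-subgroups.

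\begin{proposition}
\label{detection}
For $M\in\CoMack_k(G)$ and a scale $f$, the following are equivalent:
\begin{enumerate}
\item $b_n(M)\preceq f_n$.
\item $b_n(M_{H/\Phi(\Phi(H))})\preceq f_n$ for every $H\le G$.
\item $\dim\Ext^n(M\downarrow_H^G,S_K)\preceq f_n$ whenever $\Phi(H)\le K\le H\le G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{basic} shows that (1) implies (2). Lemma~\ref{frattini} shows that (2) implies (3), since $\Phi(\Phi(H))\le\Phi(K)$.

Assume (3). By induction on $|G|$ we have $b_n(M\downarrow_H^G)\preceq f_n$ for $H<G$, so all functors induced from proper subgroups are $f$-small. We prove that $S_K$ is $f$-small by downward induction on $|K|$. By (3) we may suppose that $K\not\ge\Phi(G)$. It is enough to find an $f$-small functor having $S_K$ as a composition factor once, and whose other composition factors belong to subgroups of larger order.

If $H=N_G(K)$ is a proper subgroup, the Mackey formula shows that the simple functor $S_K$ for $H$, induced to $G$, is such a functor.

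Suppose then that $K$ is normal. For a $k[G/K]$-module $V$ let $T(V)$ be the ordinary inflation of $FP_V$, with value $V^J$ at subgroups $J\ge K$ and value 0 elsewhere. It is cohomological because $G$ is a $p$-group. The construction commutes with induction, so $T(V)$ is $f$-small if $V$ is induced from a proper subgroup. A short exact sequence of modules gives an exact sequence
$$
0\to T(V')\to T(V)\to T(V'')\to X\to0
$$
in which $X(J)=0$ unless $J>K$, so that $X$ is $f$-small. Since $G/K$ is not elementary abelian, Carlson's theorem now shows that $T(k)$ is $f$-small. This is a functor of the required kind.
\end{proof}

\begin{corollary}
\label{upper}
Let $G$ have sectional rank $s$, and suppose that $x_n(M_E)\preceq f_n$ for every elementary abelian subquotient $E$. Then $b_n(M)$ is bounded, up to a constant, by the scale obtained from $f$ by applying $+$ a total of $s$ times.
\end{corollary}

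\begin{proof}
Let $\Phi(H)\le K\le H$ with $|H:K|=p^r$, so that $r\le s$. We claim that $\dim\Ext^n(M\downarrow_H^G,S_K)$ is bounded by the scale obtained by applying $+$ to $f$ just $r$ times. For $r=0$ this is the hypothesis, by Lemma~\ref{frattini}. For $r>0$ take a maximal subgroup $L$ of $H$ containing $K$ and apply Lemma~\ref{step} to $H$. Its hypotheses hold by induction on $r$, because $\Phi(L)\le K$ and $|L:K|=|H:J|=p^{r-1}$. Now use Proposition~\ref{detection}.
\end{proof}

\section{Elementary abelian groups and the alternative in Theorem~\ref{dichotomy}}
\label{recurrence-section}

Let $E$ be elementary abelian of rank $m\ge1$. Fix a subgroup $Z$ of order $p$, and let $\calK$ be the set of its complements. There are $q=p^{m-1}$ of them. We construct exact sequences for $S_E$ which resemble those used by Bouc \cite[Sect. 10]{Bou} for $S_1$.

The functor $A=\jmath_{E/Z}S_{E/Z}$ has the value $k$ at $E$ and at each $K\in\calK$, and is zero elsewhere. Its transfers $t_K^E$ are the identity. For $K\in\calK$ put $I_K=S_K\downarrow_K^E\uparrow_K^E$. Its non-zero values are $I_K(K)=k[E/K]$ and $I_K(E)=k$. The transfer is the augmentation, and the restriction has image the socle. Let $D_K$, $B_K$ and $U_K$ be the kernel, image and cokernel of the endomorphism $\sigma-1$ of $I_K$ from Lemma~\ref{step}. Then $U_K$ is isomorphic to the subfunctor of $A$ generated by $A(K)$, and the socle of $I_K(K)$ is a subfunctor $S_K$ lying in both $B_K$ and $D_K$. We obtain exact sequences
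\begin{gather}
0\to S_E\to A\to\textstyle\bigoplus_{K\in\calK}S_K\to0,\label{s1}\\
0\to U_K\to A\to\textstyle\bigoplus_{K'\in\calK-\{K\}}S_{K'}\to0,\label{s2}\\
0\to B_K\to I_K\to U_K\to0,\label{s3}\\
0\to D_K\to I_K\to B_K\to0,\label{s4}\\
0\to S_K\to D_K\to S_E\to0.\label{s5}
\end{gather}
When $p=2$ we have $B_K=S_K$. Fix $M\in\CoMack_k(E)$. By adjunction,
\begin{equation}
\label{adjunction}
e_n(A)=x_n(M_{E/Z})\quad\hbox{and}\quad e_n(I_K)=x_n(M\downarrow_K^E).
\end{equation}

\begin{lemma}
\label{rank}
Let $p$ be odd. The map $\pi_n:h^n(D_K)\to h^n(S_E)$ vanishes on the image of the composite $h^{n-1}(S_K)\to h^{n-1}(B_K)\to h^n(D_K)$. Its rank is at most $e_{n-2}(A)+e_{n-1}(I_K)+e_n(I_K)$.
\end{lemma}

\begin{proof}
The pushout of \eqref{s4} along $D_K\to S_E$ is
$$
0\to S_E\to I_K/S_K\to B_K\to0.
$$
The element $(\sigma-1)^{p-2}$ of $I_K(K)$ is fixed by $E$ modulo $S_K$, and has transfer zero since $p>2$. So it spans a subfunctor of $I_K/S_K$, which maps isomorphically onto $S_K\subseteq B_K$. The pushout therefore splits over $S_K$, and this is the first statement.

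The inclusion $D_K\subseteq I_K$ gives a morphism from \eqref{s5} to \eqref{s3}. It follows that the composite of the first two maps in
$$
h^{n-2}(S_E)\to h^{n-2}(U_K)\to h^{n-1}(B_K)\to h^n(D_K)
$$
factors through $h^{n-1}(S_K)$, so that $\pi_n$ vanishes on the image of the whole composite. The cokernel of the first map is the image of $h^{n-2}(U_K)\to h^{n-2}(S_K)$. This has dimension at most $e_{n-2}(A)$, since $U_K\to S_K$ factors through $A$. By \eqref{s3} and \eqref{s4} the other two cokernels have dimensions at most $e_{n-1}(I_K)$ and $e_n(I_K)$.
\end{proof}

\begin{proposition}
\label{recurrence}
Write $x_n=x_n(M)$, and for $n\ge1$ put
$$
\varepsilon_n=\sum_{i=n-1}^{n+3}\Bigl(x_i(M_{E/Z})+\sum_{K\in\calK}x_i(M\downarrow_K^E)\Bigr).
$$
Let $\approx$ denote equality up to an error of at most $C\varepsilon_n$, where $C$ depends only on $E$. Then
$$
x_{n+2}\approx(q-1)x_n\ \hbox{ if $p=2$},\qquad
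x_{n+3}\approx qx_{n+1}+(q-1)x_n\ \hbox{ if $p$ is odd}.
$$
\end{proposition}

\begin{proof}
We use the long exact sequences, together with \eqref{adjunction}. From \eqref{s1} we get $x_{i+1}\approx\sum_Ke_i(S_K)$ for $n-1\le i\le n+2$. From \eqref{s4}, \eqref{s3} and \eqref{s2} in turn,
$$
\sum_Ke_{n+2}(D_K)\approx\sum_Ke_{n+1}(B_K)\approx\sum_Ke_n(U_K)\approx(q-1)\sum_Ke_{n-1}(S_K),
$$
and the last expression is $\approx(q-1)x_n$. If $p=2$ then $B_K=S_K$, so the second sum is $\approx x_{n+2}$. If $p$ is odd then \eqref{s5} and Lemma~\ref{rank} give $e_{n+2}(S_K)\approx e_{n+2}(D_K)+x_{n+1}$, and we sum over $K$.
\end{proof}

\begin{proof}[Proof of the alternative in Theorem~\ref{dichotomy}]
By Lemma~\ref{basic} we may assume that $G$ is a $p$-group. Call a scale \textit{$m$-admissible} if it is polynomial (possibly zero), or if it is $\lambda_j^n$ where $j\le m$, $\lambda_j>1$ and $\lambda_j^n\preceq b_n(M)$. We claim that for each elementary abelian subquotient $E$ of rank $m$, the sequence $x_n=x_n(M_E)$ is bounded by an $m$-admissible scale. Granted this, take the largest of these scales and apply Corollary~\ref{upper}. Either $b_n(M)$ is bounded by a polynomial, or $\lambda_j^n\preceq b_n(M)\preceq\lambda_j^n$ for some $j\le s$.

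The claim is clear for $m=0$. For $m\ge1$ apply Proposition~\ref{recurrence} to $M_E$. By induction $\varepsilon_n\preceq f_n$ for an $(m-1)$-admissible scale $f$. Put $\lambda=\lambda_m$. If $\lambda\le1$ then $f$ is polynomial and the recurrence gives $x_{n+2}\le x_n+O(f_n)$, so that $x_n\preceq f_n^+$. If $\lambda>1$, set
$$
z_n=\begin{cases}
x_{n+1}+\lambda x_n&\hbox{if $p=2$},\\
x_{n+2}+\lambda x_{n+1}+(\lambda-1)x_n&\hbox{if $p$ is odd}.
\end{cases}
$$
In the two cases we have $\lambda^2=q-1$ and $\lambda^2=\lambda+q-1$, so the recurrence becomes $z_{n+1}=\lambda z_n+O(f_n)$. As $f$ is polynomial or has base less than $\lambda$, we have $\sum_{i\ge n}\lambda^{n-i}f_i\preceq f_n$. Hence $z_n/\lambda^n$ converges to some $c\ge0$, and $z_n=c\lambda^n+O(f_n)$.

All coefficients in the definition of $z_n$ are positive, so $x_n\preceq z_n$. Also $z_n\preceq b_n(M)$ by Lemma~\ref{basic}. Thus if $c=0$ then $x_n\preceq f_n$, while if $c>0$ then $x_n\preceq\lambda^n\preceq b_n(M)$. This proves the claim.
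\end{proof}

\section{Proof of Theorem~\ref{main} part 1: exponential growth}
\label{part1}

We say that a complex $\calP$ of permutation modules \textit{resolves} $M$ if $FP_\calP$ is a projective resolution of $M$. For a normal subgroup $N$, the Brauer quotient
$$
V[N]=V^N\Big/\sum_{L<N}Tr_L^N(V^L)
$$
is an additive functor of $V$ which sends $kX$ to $k[X^N]$ for each $G$-set $X$. On permutation modules it commutes with tensor products. There is a natural isomorphism $\Hom(FP_V,S_G)\cong V[G]^*$, so $x_n(M)=\dim H_n(\calP[G])$ whenever $\calP$ resolves $M$.

From the proof of \cite[Theorem 5.3]{BSW}, if $Y$ is a non-trivial cyclic $p$-group then $FQ_k$ is resolved by the complex
\begin{equation}
\label{cyclic}
kY\gets kY\gets k
\end{equation}
in degrees $0,1,2$, the maps being a generator minus 1 and the norm. If $Y=C_2\times C_2$ then $FQ_k$ is resolved by a complex
\begin{equation}
\label{klein}
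kY\gets(kY)^2\gets\bigoplus_{|C|=2}k[Y/C]\gets k.
\end{equation}

Keep the notation of Section~\ref{recurrence-section} and put $\omega=\jmath_{E/Z}FP_k$. The next lemma is an instance of a general formula in Grothendieck duality (compare \cite{BDS}). Its use here was suggested by the multiplicativity of Bass series along flat maps \cite{FT}, together with the computation of geometric fixed points in \cite{HK}.

\begin{lemma}
\label{kunneth}
If $\calP$ resolves $\omega$, and $\calQ$ resolves $X\in\CoMack_k(E/Z)$, then $\calP\otimes\Inf\calQ$ resolves $\jmath X$. Consequently
$$
\sum_nx_n(\jmath X)t^n=\Bigl(\sum_nx_n(\omega)t^n\Bigr)\Bigl(\sum_nx_n(X)t^n\Bigr).
$$
\end{lemma}

\begin{proof}
Let $W$ and $V$ be permutation modules for $E$ and $E/Z$, respectively. The complex $\Hom_{kE}(W,\calP\otimes V)\cong\Hom_{kE}(W\otimes V^*,\calP)$ has homology only in degree 0, where it is
$$
\omega(W\otimes V^*)=\Hom_{k[E/Z]}(W^Z\otimes V^*,k)\cong(\jmath FP_V)(W).
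$$
This is natural in $W$ and $V$. So $FP_{\calP\otimes\Inf\calQ}$ is quasi-isomorphic to $\jmath FP_\calQ$, and hence to $\jmath X$ because $\jmath$ is exact. For the formula, take Brauer quotients at $E$ and apply the K\"unneth theorem.
\end{proof}

\begin{lemma}
\label{omega}
If $m\ge2$ then $\sum_nx_n(\omega)t^n=w_q(t)$.
\end{lemma}

\begin{proof}
Take $M=\omega$ in Section~\ref{recurrence-section}. Both $\omega_{E/Z}$ and $\omega\downarrow_K^E$ are the projective functor $FP_k$. By \eqref{adjunction}, $e_n(A)$ and $e_n(I_K)$ are 1 for $n=0$ and vanish for $n>0$. So the recurrences of Proposition~\ref{recurrence} hold exactly for $n\ge2$, and it remains to find the initial values.

Applying $\jmath$ to $FP_k\to S_{E/Z}$ gives a surjection $\omega\to A$, which spans $h^0(A)$. Since $q\ge2$, both $S_E$ and $U_K$ are proper subfunctors of $A$, so $x_0=e_0(U_K)=0$. Also $\omega$ maps onto $S_K$, and $B_K$ and $D_K$ lie between $S_K$ and $I_K$, so $e_0(S_K)=e_0(B_K)=e_0(D_K)=1$. Now \eqref{s1} gives
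$$
x_1=q-1\quad\hbox{and}\quad x_{n+1}=\sum_Ke_n(S_K)\quad\hbox{for $n\ge1$},
$$
while \eqref{s2}, \eqref{s3} and \eqref{s4} give successively
\begin{gather*}
e_1(U_K)=q-2;\qquad e_1(B_K)=0,\quad e_2(B_K)=q-2;\\
e_1(D_K)=1,\quad e_2(D_K)=0,\quad e_3(D_K)=q-2.
\end{gather*}
If $p=2$ then $S_K=B_K$, so $x_0,\ldots,x_3$ are $0,\ q-1,\ 0,\ q(q-2)$.

If $p$ is odd then every $\pi_n$ is zero. For $n=0$ the target is zero and for $n=2$ the source is zero. For $n=1$ the maps $h^0(S_K)\to h^0(B_K)\to h^1(D_K)$ are surjective, and we use the first part of Lemma~\ref{rank}. For $n\ge3$ we use the second part. Thus $e_n(S_K)=e_n(D_K)+x_{n-1}$ by \eqref{s5}, and $x_0,\ldots,x_4$ are $0,\ q-1,\ q,\ q(q-1),\ 2q(q-1)$.

In each case the coefficients of $w_q(t)$ have these initial values and satisfy the same recurrence for $n\ge2$. For odd $p$ this uses the identity $(1+t)(1-t-(q-1)t^2)=1-qt^2-(q-1)t^3$.
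\end{proof}

\begin{proof}[Proof of Theorem~\ref{series}]
By Lemma~\ref{frattini} we may assume that $G$ is elementary abelian. For $m=1$ the series is $t^2$, by \eqref{cyclic}. Since $\jmath FQ_k=FQ_k$, Lemmas~\ref{kunneth} and \ref{omega} provide the induction step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(IV) and end of the proof of Theorem~\ref{dichotomy}]
The alternative already proved gives $b_n(FQ_k)\preceq\lambda_s^n$. For the lower bound we may, by Lemma~\ref{basic}, take $G$ elementary abelian of rank $s$. The factors in Theorem~\ref{series} are non-zero power series with non-negative coefficients. Consider the last one, $w_q$ with $q=p^{s-1}$.

If $p$ is odd, its coefficients are positive and satisfy $x_{n+2}=x_{n+1}+(q-1)x_n$ for $n\ge2$, so they are $\asymp\lambda_s^n$. If $p=2$ then $q\ge4$, and its coefficient in odd degree $n\ge3$ is $q(q-2)\lambda_s^{n-3}$. In either case $\lambda_s^n\preceq b_n(FQ_k)$ along all $n$ of one parity, and hence for all $n$ by Lemma~\ref{basic}(1).

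Finally, if $j\le s$ and $\lambda_j>1$, choose an elementary abelian $p$-subquotient $H/N$ of rank $j$ of the given group. Then $b_n((\imath FQ_k)\uparrow_H^G)\asymp\lambda_j^n$ by Lemma~\ref{basic}(3).
\end{proof}

\section{Proof of Theorem~\ref{main} part 2: bounded and linear growth}
\label{part2}

We prove the upper bounds for every functor $M$ with the following property:
\begin{itemize}
\item[$(*)$] $M_Y$ has finite projective dimension for each cyclic or dihedral subquotient $Y$ of $G$.
\end{itemize}
The functor $FQ_k$ has this property by \cite[Theorem 5.3]{BSW}.

\begin{proposition}
\label{polynomial-upper}
Suppose that $M$ satisfies $(*)$. Then $b_n(M)\preceq0$, $1$ or $n$ according as $G$ has type I, II or III.
\end{proposition}

\begin{proof}
There is nothing to prove in type I. In type III the elementary abelian subquotients are cyclic or dihedral, so Corollary~\ref{upper} applies with $f=0$ and $s=2$, and gives $b_n(M)\preceq n$.

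In type II each subgroup $H$ is generated by two elements and has cyclic Frattini subgroup. So $H/\Phi(\Phi(H))$ is a 2-generator group of order at most 8. By Proposition~\ref{detection} and $(*)$ we may assume that $G$ is $Q_8$ or $C_4\times C_2$. All proper subgroups are now cyclic or dihedral, so functors induced from them are $0$-small. By Proposition~\ref{detection} again, it is enough to show that $S_K$ is $1$-small when $K$ contains $Z=\Phi(G)$.

If $K=G$, or if $K$ is cyclic of order 4, then $\Phi(K)=Z$. Since $G/Z$ is dihedral, $S_K$ is $0$-small by Lemma~\ref{frattini}. For any maximal subgroup $K$, Lemma~\ref{step} with $L=K$ shows that $S_K$ is $1$-small. For $K=Z$, choose a maximal subgroup $L$ such that the other two maximal subgroups are cyclic. These two are the subgroups $J$ in Lemma~\ref{step}, so that lemma applies with $f=0$, and $S_Z$ is $1$-small.
\end{proof}

In type II the resolution of $FQ_k$ is infinite by \cite[Theorem 1.1]{BSW}, so cases (I) and (II) of Theorem~\ref{main} are established. For the lower bound in case (III) we pass to a quotient of order 16.

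\begin{lemma}
\label{sixteen}
A group of type III has a quotient $G$ of order $16$ and sectional rank $2$ in which $N=\Phi(G)$ is isomorphic to $C_2\times C_2$. In such a group $N$ is central and contains every involution, and $|\Phi(L)|=2$ for each of the three maximal subgroups $L$.
\end{lemma}

\begin{proof}
Let $P$ have type III, so that $|P:\Phi(P)|=4$. The group $\Phi(P)$ is generated by squares. If it were cyclic it would be generated by a single square $g^2$, and $\langle g\rangle$ would have index 2. So we may take $G=P/\Phi(\Phi(P))$.

A maximal subgroup $L$ has order 8 and is neither cyclic nor elementary abelian, so $|\Phi(L)|=2$. Suppose that $N$ is not central. Then $L=C_G(N)$ is maximal and $Z=N\cap Z(G)$ has order 2. Elements outside $L$ square into $Z$, since their squares lie in $N$ and commute with them. Elements of $L$ square into $\Phi(L)$, which is normal of order 2 and so equals $Z$. This contradicts $\Phi(G)=N$. Thus $N$ is central, and an involution outside $N$ would generate with it an elementary abelian group of rank 3.
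\end{proof}

\begin{proposition}
\label{linear}
If $G$ is a group of order $16$ as in Lemma~\ref{sixteen}, then $n\preceq b_n(FQ_k)$.
\end{proposition}

\begin{proof}
The simple functors and $FQ_k$ are defined over the prime field, so we may take $k=\FF_2$. Put $E=G/N$, and let $Z_1,Z_2,Z_3$ be the subgroups of order 2 in $N$.

\textit{Step 1: a complex which is exact away from the identity subgroup.}
For $Z\le N$ put $F_Z=\imath_{G/Z}FQ_k$, so that $F_1=FQ_k$. For $Z\le Z'\le N$, the counit of the adjunction between $\imath$ and $\rho$ gives a morphism $F_{Z'}\to F_Z$. At a subgroup $K$ it is the restriction map $FQ_k(KZ')\to FQ_k(KZ)$, which is the identity if $KZ=KZ'$ and is zero otherwise. These morphisms compose transitively. Let $\Lambda\subset k^3$ be the space of vectors with coordinate sum zero. The morphisms define a complex
$$
\calC=\Bigl(F_1\gets\bigoplus_{i=1}^3F_{Z_i}\gets F_N\otimes\Lambda\Bigr)
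$$
in degrees $0,1,2$.

A subgroup $K\ne1$ meets $N$ non-trivially. If $K\ge N$ then $\calC(K)$ is $k\gets k^3\gets\Lambda$, with the sum map and the inclusion. If $K\cap N=Z_1$, say, the two maps are instead $(a_1,a_2,a_3)\mapsto a_1$ and $(a_1,a_2,a_3)\mapsto(0,a_2,a_3)$. In both cases $\calC(K)$ is exact.

\textit{Step 2: Brauer quotients.}
For a bounded complex of functors $X$ choose a complex $\calP$ of permutation modules resolving it, and set $\Psi X=\calP[N]$. This is the modular fixed point construction of \cite{BG}. It gives a triangulated functor to the derived category of $kE$-modules, and commutes with restriction to subgroups containing $N$. Put $\calE^*(X)=\Ext^*_{kE}(\Psi X,k)$, a graded module over $R=H^*(E,k)=k[x,y]$.

If $K>N$ then $K$ is normal and $\Phi(K)\ne1$, so $\Ext^*(\calC,S_K)=0$ by Step 1 and Lemma~\ref{frattini}. The minimal complex resolving $\calC$ therefore has no summand $k[G/K]$ with $K>N$. Its Brauer quotient at $N$ is then a complex of free $kE$-modules, of rank $\dim\Ext^n(\calC,S_N)$ in degree $n$. The groups $G/Z_i$ and $G/N$ have type I or II, so $b_n(F_{Z_i})$ and $b_n(F_N)$ are bounded, by Proposition~\ref{polynomial-upper} and Lemma~\ref{basic}. We conclude that
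\begin{equation}
\label{comparison}
\dim\calE^n(\calC)\le\dim\Ext^n(\calC,S_N)\le b_n(FQ_k)+O(1).
\end{equation}

The functor $F_Z$ is resolved by the inflation of a complex resolving $FQ_k$ for $G/Z$. On restricting to $N$ and using \eqref{cyclic} and \eqref{klein}, we see that $\Psi F_N$, $\Psi F_{Z_i}$ and $\Psi F_1$ have one-dimensional homology, in degrees 0, 2 and 3 respectively. Each is therefore isomorphic to a shift of $k$, and uniquely so since $k=\FF_2$. The morphisms $F_N\to F_{Z_i}$ and $F_{Z_i}\to F_1$ thus give a quadratic form $\zeta_i\in R$ and a linear form $\ell_i\in R$. By transitivity, the cubic form $\ell_i\zeta_i$ does not depend on $i$.

\textit{Step 3: the forms $\ell_i$ are zero.}
Let $L$ be a maximal subgroup of $G$. Restricting a form to $L/N$ amounts to evaluating it at the generator $v_L$ of $L/N$. We claim that $\zeta_i(v_L)\ne0$ if and only if $Y=L/Z_i$ is cyclic. Write $Y_0=N/Z_i$. The restriction of $\zeta_i$ is obtained by taking Brauer quotients at $Y_0$ in a chain map which lifts $\imath_{Y/Y_0}FQ_k\to FQ_k$. The source of this chain map is $k[Y/Y_0]\gets k[Y/Y_0]\gets k$.

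If $Y=\langle g\rangle$, the target is \eqref{cyclic}. A lift is given by multiplication by $1+g^2$ in degrees 0 and 1 and the identity in degree 2. After taking Brauer quotients, this is the map from $kC_2\gets kC_2\gets k$ onto its term of degree 2, which represents the non-zero element of $H^2(C_2,k)$.

If $Y$ is not cyclic, the target is \eqref{klein}. Its Brauer quotient is $k[Y/Y_0]\gets k$ in degrees 2 and 3. Since its homology lies in degree 2, the differential is injective, with image the socle. In degree 2 the chain map sends $k$ into this socle. Its composite with the quasi-isomorphism onto the homology is therefore zero, and the claim is proved.

Thus $\zeta_i(v_L)=0$ exactly when $Z_i=\Phi(L)$, which happens for one $i$ for each $L$. So the cubic form $\ell_i\zeta_i$ vanishes at all three points $v_L$, and is either 0 or $xy(x+y)$. In the latter case each $\zeta_i$ would be a product of two distinct linear forms. There would then be six pairs $(i,L)$ with $\zeta_i(v_L)=0$, whereas there are three. Hence $\ell_i\zeta_i=0$. Since $G/Z_i$ is not elementary abelian, some $L/Z_i$ is cyclic, so $\zeta_i\ne0$ and $\ell_i=0$.

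\textit{Step 4: conclusion.}
Let $\calC'$ be the complex $\bigoplus F_{Z_i}\gets F_N\otimes\Lambda$ in degrees 0 and 1, so that $\calC$ is the cone of a map $\calC'\to F_1$. There are exact sequences
\begin{gather*}
\calE^*(\calC')\xrightarrow{\ \beta\ }\calE^*\bigl(\textstyle\bigoplus F_{Z_i}\bigr)\longrightarrow\calE^*(F_N\otimes\Lambda),\\
\calE^n(F_1)\xrightarrow{\ \alpha\ }\calE^n(\calC')\longrightarrow\calE^{n+1}(\calC).
\end{gather*}
The last two terms of the first sequence are free $R$-modules of ranks 3 and 2. So the image of $\beta$ contains a non-zero graded free $R$-module, and its dimension in degree $n$ is at least $n-c$ for a constant $c$. The composite $\beta\alpha$ is given by the forms $\ell_i$, so it is zero, and the image of $\beta$ is a quotient of the cokernel of $\alpha$. By the second sequence $\dim\calE^{n+1}(\calC)\ge n-c$. Now apply \eqref{comparison}.
\end{proof}

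Case (III) follows from Propositions~\ref{polynomial-upper} and \ref{linear} and Lemma~\ref{basic}(2). This completes the proof of Theorem~\ref{main}.

\section{Coefficients in $\ZZ_p$ and the proof of Theorem~\ref{maximal}}
\label{integral}

Call a cohomological Mackey functor over $\ZZ_p$ a \textit{lattice} if its values are free. The minimal resolution of a lattice $X$ splits over $\ZZ_p$, so it reduces modulo $p$ to the minimal resolution of $X/pX$ over $\FF_p$. In particular $b_n(X)=b_n(X/pX)$.

\begin{proof}[Proof of Theorem~\ref{maximal} over $\ZZ_p$]
Let $Y$ be a cyclic or dihedral $p$-group. By \cite[Theorem 1.7]{BSW}, $\CoMack_\ZZ(Y)$ has finite global dimension. Tensoring with $\ZZ_p$ shows that the simple functors for $Y$ over $\ZZ_p$ have finite projective dimension, and hence so do all finitely generated ones.

Now let $X$ be a lattice for $G$. For each cyclic or dihedral subquotient $Y$ of $P$, the functor $(X/pX)_Y$ is the reduction of the lattice $X_Y$. So $(X/pX)\downarrow_P^G$ satisfies $(*)$. Proposition~\ref{polynomial-upper}, Theorem~\ref{dichotomy} and Lemma~\ref{basic} give the stated bound for $X$. The first syzygy of any functor is a lattice, so the bound holds in general. It is attained by the lattice $FQ_{\ZZ_p}$, by Theorem~\ref{main}, since its reduction is $FQ_{\FF_p}$.
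\end{proof}

For the lower bounds over $k$ we need Bouc's description of $\Ext^*(S_1,S_1)$ for an elementary abelian 2-group $N$ in characteristic 2 \cite[Theorems 1.2 and 1.3]{Bou}. For each subgroup $Z$ of order 2, the functors $\imath_{N/Z}S_1$ and $\jmath_{N/Z}S_1$ are the non-split extensions between $S_1$ and $S_Z$ in the two possible orders. Splicing them gives a class $\gamma_Z$ of degree 2, and these classes generate the algebra. The Poincar\'e series is $1$ when $N$ has rank 1, and $1/(1-t^2)$ when $N$ has rank 2.

\begin{proposition}
\label{leray}
Let $k$ have characteristic $2$ and let $G$ be a $2$-group with a central elementary abelian subgroup $N$ containing every involution. As graded vector spaces,
$$
\Ext^*_{\CoMack_k(G)}(S_1,S_1)\cong H^*(G/N,k)\otimes\Ext^*_{\CoMack_k(N)}(S_1,S_1).
$$
\end{proposition}

\begin{proof}
Each $\gamma_Z$ is the restriction of the class obtained by splicing $\imath_{G/Z}S_1$ and $\jmath_{G/Z}S_1$. So restriction from $G$ to $N$ is surjective on $\Ext^*(S_1,S_1)$. Choose a graded subspace $\Theta$ on which it is bijective.

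Every non-identity subgroup of $G$ meets $N$ non-trivially, so the sum of its elements annihilates each $k[G/N]$-module $V$. There is thus a functor $\widehat V$ with value $V$ at 1 and value 0 elsewhere (compare \cite[Sect. 4]{BS}). The assignment $V\mapsto\widehat V$ is exact and $\widehat k=S_1$. Yoneda composition therefore gives natural maps
$$
H^*(G/N,V)\otimes\Theta\to\Ext^*(S_1,\widehat V)
$$
which commute with connecting homomorphisms. For $V=k[G/N]$ we have $\widehat V\cong S_1\uparrow_N^G$, and the map is restriction to $N$ on $\Theta$. So the map is bijective for free modules.

Now embed an arbitrary $V$ in a free module and compare long exact sequences. If the map is bijective for all modules in degrees less than $n$, the five lemma shows first that it is injective for all modules in degree $n$, and then that it is surjective. Taking $V=k$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maximal} over $k$]
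Type IV is covered by Theorems~\ref{main} and \ref{dichotomy}, so assume that $P$ has type I, II or III. By Lemma~\ref{basic} we may take $G=P$. The growth of any functor is bounded by that of its composition factors, and these are defined over $\FF_p$, so we may take $k=\FF_p$.

For the upper bound we use the standard change of rings argument. Regard $M$ as a functor over $\ZZ_p$ and choose an exact sequence $0\to X\to F\to M\to0$ with $F$ projective. Reduction modulo $p$ gives an exact sequence
$$
0\to M\to X/pX\to F/pF\to M\to0
$$
in which $F/pF$ is projective. Hence, computing over $k$,
$$
b_{n+2}(M)\le b_n(M)+b_{n+1}(X/pX).
$$
Since $X$ is a lattice, $b_n(X/pX)\preceq f_n$, where $f$ is $0$, $1$ or $n$ in the three types. Therefore $b_n(M)\preceq f_n^+$, which is $1$, $n$ or $n^2$.

In type I with $|P|>2$ the global dimension is infinite \cite[Theorem 1.6]{BSW}, so the bound is attained. For the other two types it suffices, by Lemma~\ref{basic}(3), to attain the bound on a subquotient.

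A group of type II contains $Q_8$ or $C_4\times C_2$, by \cite[Corollary 6.2]{BSW}. By Proposition~\ref{leray}, the Poincar\'e series of $\Ext^*(S_1,S_1)$ for these two groups are
$$
\frac1{(1-t)^2}\quad\hbox{and}\quad\frac1{(1-t)(1-t^2)},
$$
so $n\preceq b_n(S_1)$. A group of type III has a quotient as in Lemma~\ref{sixteen}. For this quotient the series is $1/\bigl((1-t)^2(1-t^2)\bigr)$, so $n^2\preceq b_n(S_1)$.
\end{proof}

\begin{thebibliography}{BSW}
\bibitem[AE]{AE} J.L. Alperin and L. Evens, \textit{Representations, resolutions and Quillen's dimension theorem,} J. Pure Appl. Algebra \textbf{22} (1981), 1--9.
\bibitem[BDS]{BDS} P. Balmer, I. Dell'Ambrogio and B. Sanders, \textit{Grothendieck--Neeman duality and the Wirthm\"uller isomorphism,} Compos. Math. \textbf{152} (2016), 1740--1776.
\bibitem[BG]{BG} P. Balmer and M. Gallauer, \textit{The geometry of permutation modules,} arXiv:2307.04398; see also arXiv:2210.08311.
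\bibitem[Bou]{Bou} S. Bouc, \textit{Complexity and cohomology of cohomological Mackey functors,} Adv. Math. \textbf{221} (2009), 983--1045.
\bibitem[BS]{BS} S. Bouc and R. Stancu, \textit{The extension algebra of some cohomological Mackey functors,} arXiv:1010.1346.
\bibitem[BSW]{BSW} S. Bouc, R. Stancu and P. Webb, \textit{On the projective dimensions of Mackey functors,} Algebr. Represent. Theory \textbf{20} (2017). Numbering as in arXiv:1503.03955.
\bibitem[Car]{Car} J.F. Carlson, \textit{Cohomology and induction from elementary abelian $p$-subgroups,} Quart. J. Math. \textbf{51} (2000), 169--181.
\bibitem[FT]{FT} H.-B. Foxby and A. Thorup, \textit{Minimal injective resolutions under flat base change,} Proc. Amer. Math. Soc. \textbf{67} (1977), 27--31.
\bibitem[HK]{HK} J. Holler and I. Kriz, \textit{On $RO(G)$-graded equivariant ``ordinary'' cohomology where $G$ is a power of $\ZZ/2$,} Algebr. Geom. Topol. \textbf{17} (2017), 741--763.
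\bibitem[Lin]{Lin} M. Linckelmann, \textit{On equivalences for cohomological Mackey functors,} arXiv:1510.01627.
\bibitem[TW]{TW} J. Th\'evenaz and P.J. Webb, \textit{The structure of Mackey functors,} Trans. Amer. Math. Soc. \textbf{347} (1995), 1865--1961.
\end{thebibliography}

\end{document}
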